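\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{nonumbercorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\gA}{\mathsf{A}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\gK}{\mathsf{K}}
\newcommand{\gS}{\mathsf{S}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\ft}{\mathfrak{t}}

\title[The Euler characteristic and $\Ric_2>0$]{A short proof of Euler characteristic positivity for $\Ric_2>0$ with torus symmetry}
\author{Claude}
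\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kennard, Mouill\'e, and Nienhaus proved that the Euler characteristic of a closed $4n$-manifold with positive second intermediate Ricci curvature and $\gT^{10}$ symmetry is positive. We give a short proof of this result and of the theorem on fixed-point components behind it. The proof adapts an argument of Nienhaus and Wulle for positive sectional curvature, uses only rational cohomology, and requires only $\gT^6$ symmetry. A separate argument extends the result to all even dimensions.
\end{abstract}

\maketitle

This note concerns torus actions on closed manifolds with positive second intermediate Ricci curvature, written $\Ric_2>0$. Manifolds are connected, and torus actions on the ambient manifold $M$ are effective and isometric. Our main purpose is to give a short proof of the following:

\begin{main}\label{thm:A}
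Let $M$ be a closed Riemannian manifold with $\Ric_2>0$ and $\dim M\equiv 0 \bmod 4$. If $\gT^d$ acts on $M$ with $d\geq 4$, then $H^{odd}(F;\Q)=0$ for each component $F$ of the fixed-point set. Consequently $\chi(M)\geq 0$, and $\chi(M)>0$ if the action has a fixed point.
\end{main}

The case $d=8$ is the main theorem of Kennard, Mouill\'e, and Nienhaus \cite[Theorem A]{KMN}. An additional argument, which plays no role in the proof of Theorem \ref{thm:A}, removes the divisibility assumption:

\begin{main}\label{thm:B}
Theorem \ref{thm:A} holds for all even-dimensional $M$.
\end{main}

By Mouill\'e's Isotropy Rank Lemma \cite[Proposition E]{Mou}, a torus acting isometrically on a closed manifold with $\Ric_2>0$ contains a subtorus of codimension two that has a fixed point. This yields:

\begin{nonumbercorollary}
If $\gT^6$ acts on a closed, even-dimensional Riemannian manifold $M$ with $\Ric_2>0$, then $\chi(M)>0$.
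\end{nonumbercorollary}

In dimensions divisible by four, this was known for $\gT^{10}$ by \cite{KMN} and for $\gT^9$ by work of Douthitt, Kennard, and Komissar \cite{DKK}, who also proposed the statement for $\gT^7$ in all even dimensions. The corollary is false for $\gT^4$, since $\s^7\times\s^7$ carries a $\gT^4$-invariant metric with $\Ric_2>0$ \cite{DDGR}. We do not know whether it holds for $\gT^5$. For positive sectional curvature, which is the setting of Hopf's conjecture, the corresponding result was proved for $\gT^5$ in \cite{KWW}, for $\gT^4$ in \cite{Nie}, and recently for $\gT^3$ by Nienhaus and Wulle \cite{NW}.

Recall that a Riemannian manifold of dimension at least three has $\Ric_2>0$ if
\[
\sec(v,w_1)+\sec(v,w_2)>0
\]
for all orthonormal $v,w_1,w_2$. This condition implies positive Ricci curvature, and it passes to totally geodesic submanifolds of dimension at least three. It does not restrict the sign of the curvature of a totally geodesic surface.

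Most of the work in \cite{KMN} goes into extending Kennard's Four Periodicity Theorem \cite{Ken} to partially periodic cohomology rings. This requires Steenrod operations at the primes two and three, together with a decomposition of such rings into irreducible pieces. The result is then combined with three applications of the $\gS^1$-Splitting Theorem of \cite{KWW}. The improvement in \cite{DKK} refines the splitting step using the structure theory of regular matroids. None of these tools is used here. Our proof rests on Wilking's Connectedness Lemma, the Sylvester--Gallai theorem, and localization for a circle action.

The strategy is due to Nienhaus and Wulle \cite{NW}. In positive sectional curvature, they use the Sylvester--Gallai theorem to place a fixed-point component $F^f$ in a submanifold $N$ for which the inclusion is $f$-connected. They then combine the localization formula with Frankel's theorem to show that the first Pontryagin class of a normal bundle induces periodicity on $F$. Three of their inputs are unavailable when $\Ric_2>0$:
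\begin{itemize}
\item The inclusion is only $(f-1)$-connected, so relations in the top degree of $F$ need not lift to $N$.
\item Frankel's theorem requires one more dimension.
\item Fixed surfaces may have positive genus.
\end{itemize}
Two observations make the strategy work here and also shorten it. First, for a suitable circle in place of their two-torus, the equivariant Pontryagin class restricts on $F$ to the ordinary one, with no correction terms. Second, Frankel's theorem falls short only at isolated fixed points, where classes of odd degree vanish anyway. Fixed surfaces cause difficulty only in Theorem \ref{thm:B}, where they are handled by Lemma \ref{lem:surface}.

{\bf Organization}. Section \ref{sec:periodicity} proves a periodicity lemma for circle actions that does not involve curvature. Section \ref{sec:A} verifies its hypotheses and completes the proof of Theorem \ref{thm:A}. Theorem \ref{thm:B} is proved in Section \ref{sec:B}. All cohomology has rational coefficients.

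\section{Periodicity in odd degrees}\label{sec:periodicity}

In this section, a circle $\gS$ acts smoothly on a closed, oriented manifold $N$, and we write $H^*(B\gS)=\Q[t]$ with $|t|=2$. Each component $C$ of $N^{\gS}$ is orientable and has $H^*_{\gS}(C)=H^*(C)[t]$. The equivariant Euler class $e_C$ of its normal bundle is a non-zero multiple of a power of $t$, plus terms with coefficients in $H^{>0}(C)$. In particular, $e_C$ is invertible in $H^*(C)[t,t^{-1}]$. We use the following standard result (see \cite{AB,AP}).

\begin{theorem}[Localization]\label{thm:loc}
The restriction $H^*_{\gS}(N)\to H^*_{\gS}(N^{\gS})$ becomes an isomorphism after inverting $t$. Moreover, every $w\in H^j_{\gS}(N)$ satisfies
\begin{equation}\label{eq:AB}
\int_N w=\sum_{C\subseteq N^{\gS}}\int_C\frac{w|_C}{e_C}.
\end{equation}
The left-hand side is zero if $j<\dim N$ and is the ordinary integral if $j=\dim N$.
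\end{theorem}

If $H^{odd}(N)=0$, then $H^{odd}_{\gS}(N)=0$ by the Serre spectral sequence, and hence $H^{odd}(N^{\gS})=0$. A torus $\gT$ acting on $N$ contains a circle with the same fixed-point set, so
\begin{equation}\label{eq:inherit}
H^{odd}(N)=0\quad\Longrightarrow\quad H^{odd}(N^{\gT})=0.
\end{equation}

Next suppose that $\gT$ preserves a submanifold $F^f\subseteq N$ whose inclusion is $(f-1)$-connected. Then $H^j(N,F)=0$ for $j\leq f-1$, and the Serre spectral sequence gives $H^j_{\gT}(N,F)=0$ in the same range. Therefore
\begin{equation}\label{eq:range}
H^j_{\gT}(N)\to H^j_{\gT}(F)\ \text{ is injective for $j\leq f-1$ and bijective for $j\leq f-2$.}
\end{equation}

\begin{definition}
Let $F^f\neq N$ be a component of $N^{\gS}$. A class $u\in H^4_{\gS}(N)$ \emph{separates} $F$ if $u|_F$ lies in the subspace $H^4(F)$ of $H^*(F)[t]$ and $u|_q\neq 0$ for each non-isolated fixed point $q\notin F$.
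\end{definition}

\begin{lemma}[Odd periodicity]\label{lem:odd}
Assume that $F\to N$ is $(f-1)$-connected and that $u$ separates $F$. Set $x=u|_F\in H^4(F)$. For $y\in H^i(F)$ with $i\leq f-2$, let $\tilde y\in H^i_{\gS}(N)$ be the unique class that restricts to $y$.
\begin{enumerate}
\item If $i\leq f-5$ and $xy=0$, then $\tilde y$ vanishes on each component $C\neq F$ of $N^{\gS}$ of positive dimension.
\item If $2\leq i\leq f-2$, $z\in H^{f-i}(F)$, and $\tilde y\tilde z$ vanishes on each component $C\neq F$ of $N^{\gS}$, then $yz=0$.
\item Multiplication by $x$ is injective on $H^i(F)$ for all odd $i$ with $3\leq i\leq f-5$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the class $u\tilde y$ has degree at most $f-1$ and restricts to $xy=0$ on $F$, so it is zero by \eqref{eq:range}. As a polynomial in $t$, the class $u|_C$ has a non-zero scalar as its leading coefficient. It is therefore not a zero divisor, and $\tilde y|_C=0$.

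For (2), apply \eqref{eq:AB} to $\tilde y\tilde z$, which has degree $f<\dim N$. Only $F$ contributes, so $\int_F yz/e_F=0$. Since $yz$ has top degree, this integral is $\int_F yz$ divided by a non-zero multiple of a power of $t$. Hence $yz=0$.

For (3), suppose $xy=0$. The class $\tilde y$ vanishes at isolated fixed points because its degree is odd, and it vanishes on the remaining components $C\neq F$ by (1). By (2), we have $yz=0$ for all $z\in H^{f-i}(F)$, so $y=0$ by Poincar\'e duality.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

In this section, we use curvature to produce a separating class. The tool is the following result of Wilking \cite[Theorem 2.1 and Remark 2.4]{Wil}; see also \cite[Theorem 2.5]{KM}. Its first assertion is the version of Frankel's theorem for $\Ric_2>0$.

\begin{theorem}[Connectedness Lemma]\label{thm:CL}
Let $P^n$ be a closed Riemannian manifold with $\Ric_2>0$, and let $N_1$ and $N_2$ be closed, embedded, totally geodesic submanifolds of codimensions $k_1\leq k_2$. If $k_1+k_2<n$, then $N_1\cap N_2$ is non-empty, and its inclusion into $N_2$ is $(n-k_1-k_2-1)$-connected.
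\end{theorem}

Let a torus $\gT$ with Lie algebra $\ft$ act on a closed, oriented manifold $M$ with $\Ric_2>0$. Fixed-point components of subtori are $\gT$-invariant, orientable, totally geodesic, and of even codimension. Those of dimension at least three have $\Ric_2>0$, and hence have $H^1=0$ by Myers' theorem. We also recall that $\chi(M)=\chi(M^{\gT})$ (see \cite{Kob}).

Given a component $F$ of $M^{\gT}$ and a point $p\in F$, the \emph{weights at $F$} are the weights $\gamma\in\ft^*\setminus\{0\}$ of the normal space to $F$ at $p$. They span $\ft^*$ because the action is effective. Let $\gT_\gamma$ be the subtorus with Lie algebra $\ker\gamma$, and let $F_\gamma$ be its fixed-point component containing $F$. Then
\[
T_pF_\gamma=T_pF\oplus V_\gamma,
\]
where $V_\gamma$ is the sum of the weight spaces whose weights are proportional to $\gamma$.

The next lemma adapts the construction of \cite[Section 2]{NW}.

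\begin{lemma}\label{lem:t3}
Let $\gT=\gT^3$ act on a closed, oriented manifold $M$ with $\Ric_2>0$, and let $F^f$ be a component of $M^{\gT}$ with $f\geq 2$. There exist a fixed-point component $N\supsetneq F$ of a subtorus of $\gT$ and a circle $\gS\subseteq\gT$ such that
\begin{enumerate}
\item $F$ is a component of $N^{\gS}$ and $F\to N$ is $(f-1)$-connected, and
\item some $u\in H^4_{\gS}(N)$ separates $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Sylvester--Gallai theorem states that, for any finite, non-collinear set in the real projective plane, some line contains exactly two of its points (see \cite{BM}). Applying it in the projectivization of $\ft^*$, we find independent weights $\alpha$ and $\beta$ at $F$ such that every weight in their span is proportional to one of them. Label them so that $a=\dim V_\alpha$ is at most $b=\dim V_\beta$.

Let $\gH$ be the identity component of $\gT_\alpha\cap\gT_\beta$, and let $P$ be the component of $M^{\gH}$ containing $F$. Then
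\[
T_pP=T_pF\oplus V_\alpha\oplus V_\beta,
\]
so $F_\beta$ and $F_\alpha$ have codimensions $a$ and $b$ in $P$. By the Connectedness Lemma, the inclusion $F_\alpha\cap F_\beta\to F_\alpha$ is $(f-1)$-connected. In particular, $F_\alpha\cap F_\beta$ is connected. It is fixed by $\gT_\alpha\gT_\beta=\gT$, so it equals $F$.

Set $N=F_\alpha$, and choose a circle $\gS\subseteq\gT_\beta$ different from $\gH$. Since $\gS\gT_\alpha=\gT$, the manifold $F$ is a component of $N^{\gS}$, which proves (1). Since $\gS\gH=\gT_\beta$, the manifold $F_\beta$ is a component of $P^{\gS}$.

Let $\nu$ be the normal bundle of $N$ in $P$, and let
\[
u=p_1^{\gS}(\nu)\in H^4_{\gS}(N)
\]
be its equivariant first Pontryagin class. Along $F$, the bundle $\nu$ is tangent to $F_\beta$, so $\gS$ acts trivially on it. Hence $u|_F=p_1(\nu|_F)\in H^4(F)$.

Now let $q\notin F$ be a non-isolated point of $N^{\gS}$. We have $u|_q=(\sum m_j^2)\,t^2$, where the integers $m_j$ are the weights of $\gS$ on $\nu_q$. Suppose that $u|_q=0$. Then $\gS$ fixes the $b$-dimensional space $\nu_q$ as well as a non-zero vector in $T_qN$. The component $D$ of $P^{\gS}$ through $q$ therefore satisfies
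\[
\dim D>b\geq a=\dim P-\dim F_\beta.
\]
By the Connectedness Lemma, $D$ meets $F_\beta$. Both are components of $P^{\gS}$, so they are equal. But then $q\in F_\alpha\cap F_\beta=F$, a contradiction. This proves (2).
\end{proof}

\begin{lemma}\label{lem:0mod4}
If $\gT^3$ acts on a closed, oriented manifold with $\Ric_2>0$, and if $F^f$ is a fixed-point component with $f\equiv 0\bmod 4$, then $H^{odd}(F)=0$.
\end{lemma}

\begin{proof}
We may assume $f\geq 4$, so that $H^{f-1}(F)\cong H^1(F)=0$. Lemmas \ref{lem:t3} and \ref{lem:odd} give injections
\[
H^3(F)\hookrightarrow H^7(F)\hookrightarrow\cdots\hookrightarrow H^{f-1}(F)=0.
\]
Thus $H^i(F)=0$ for $i\equiv 3\bmod 4$. By Poincar\'e duality, the same holds for $i\equiv 1\bmod 4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The claims about $\chi(M)$ follow from the first claim, since $\chi(M)=\chi(M^{\gT^d})$. For the first claim, we make two reductions. We may assume $M$ is oriented: the action lifts to the orientation cover, each fixed-point component in $M$ is finitely covered by one in the cover, and finite coverings induce injections on rational cohomology. We may also assume $d=4$: a component of $M^{\gT^d}$ is a fixed-point component of the action of $\gT^d$ on a component of $M^{\gT^4}$, so \eqref{eq:inherit} applies.

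Let $F^f$ be a fixed-point component of $\gT=\gT^4$. We conclude with the parity argument of \cite{KMN}. If $f\equiv 0\bmod 4$, choose a three-dimensional subtorus different from the finitely many $\gT_\gamma$. It has $F$ as a fixed-point component, and Lemma \ref{lem:0mod4} applies. If $f\equiv 2\bmod 4$, then the normal space to $F$ has dimension $2\bmod 4$, and hence so does one of its summands $V_\gamma$. Then $F_\gamma$ is a fixed-point component of the three-torus $\gT_\gamma$ and has dimension divisible by four. Lemma \ref{lem:0mod4} gives $H^{odd}(F_\gamma)=0$, and \eqref{eq:inherit} gives $H^{odd}(F)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

In this section, $\gT=\gT^4$ acts on a closed, oriented, even-dimensional manifold $M$ with $\Ric_2>0$. We first show that equivariant classes of degree three do not detect the genus of a fixed surface.

\begin{lemma}\label{lem:surface}
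Let $\Sigma$ be a two-dimensional component of $M^{\gT}$, and let $\gamma$ be a weight at $\Sigma$. If $\gS\subseteq\gT$ is a circle not contained in $\gT_\gamma$, then the restriction $H^3_{\gS}(\Sigma_\gamma)\to H^3_{\gS}(\Sigma)$ is zero.
\end{lemma}

\begin{proof}
Set $G=\Sigma_\gamma$. Since $\gS\times\gT_\gamma\to\gT$ is a finite covering and $\gT_\gamma$ acts trivially on $G$, we have $H^*_{\gT}(G)\cong H^*_{\gS}(G)\otimes H^*(B\gT_\gamma)$. In particular, $H^3_{\gT}(G)\to H^3_{\gS}(G)$ is surjective, so it suffices to show that $H^3_{\gT}(G)\to H^3_{\gT}(\Sigma)$ is zero.

If $\dim G=4$, then $H^{odd}(G)=0$ and hence $H^3_{\gT}(G)=0$. If $\dim G\geq 6$, let $N\supsetneq G$ be the manifold obtained by applying Lemma \ref{lem:t3} to $\gT_\gamma$ and $G$. It is $\gT$-invariant, and by \eqref{eq:range} each class in $H^3_{\gT}(G)$ extends to some $w\in H^3_{\gT}(N)$. We regard
\[
w|_\Sigma\in H^3_{\gT}(\Sigma)=H^1(\Sigma)\otimes H^2(B\gT)\subseteq\Hom\big(\ft,H^1(\Sigma;\mathbb{R})\big)
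\]
as a linear map on $\ft$.

Let $\delta$ be a weight of the normal space to $\Sigma$ in $N$, and let $Y$ be the component of $N^{\gT_\delta}$ containing $\Sigma$. Since $\dim Y\geq 4$, we have $H^1(Y)=0$. Hence $H^3_{\gT_\delta}(Y)=H^3(Y)$, and this group restricts to zero on the surface $\Sigma$. It follows that $w|_\Sigma$ vanishes on $\ker\delta$. Since $N\supsetneq G$, we can take $\delta$ to be $\gamma$ and also to be a weight independent of $\gamma$. The two kernels span $\ft$, so $w|_\Sigma=0$.
\end{proof}

The next lemma plays the role of the $b_3$ Lemma in \cite{KWW}. The comparison of coefficients in its proof follows an idea used there and in \cite{NW}.

\begin{lemma}\label{lem:2mod4}
Let $G^g$ be a fixed-point component of a three-dimensional subtorus $\gK\subseteq\gT$. If $g\equiv 2\bmod 4$ and $g\geq 10$, then $H^{odd}(G)=0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:t3} to $\gK$ and $G$ to obtain $\gS$, $u$, and a fixed-point component $N$ of a subtorus $\gA\subseteq\gK$. We use the notation of Lemma \ref{lem:odd}. By Part (3) of that lemma, multiplication by $x$ gives injections
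\[
H^5(G)\hookrightarrow\cdots\hookrightarrow H^{g-1}(G)=0
\qquad\text{and}\qquad
H^3(G)\hookrightarrow\cdots\hookrightarrow H^{g-3}(G).
\]
By Poincar\'e duality, the maps in the second chain are isomorphisms. It therefore suffices to prove $H^3(G)=0$. Since $H^3(G)$ is dual to $H^{g-3}(G)=x^{(g-6)/4}H^3(G)$, it is enough to show that $yy'=0$ for all $y,y'\in H^3(G)$. Note that $\tilde y\tilde y'$ is the lift of $yy'$ and that it vanishes at isolated fixed points.

{\bf Claim 1}: $yy'=xc$ for some $c\in H^2(G)$.

If $z\in H^{g-6}(G)$ satisfies $xz=0$, then Parts (1) and (2) of Lemma \ref{lem:odd} imply $yy'z=0$. Thus $yy'$ annihilates the kernel of $x:H^{g-6}(G)\to H^{g-2}(G)$. By Poincar\'e duality, it lies in the image of $x:H^2(G)\to H^6(G)$.

{\bf Claim 2}: $\tilde c$ vanishes on each component $C\neq G$ of $N^{\gS}$ of positive dimension.

Claim 1 and \eqref{eq:range} imply $\tilde y\tilde y'=u\tilde c$. Write
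\[
\tilde y|_C=y_1t+y_3,\qquad \tilde y'|_C=y_1't+y_3',\qquad \tilde c|_C=c_0t+c_2,
\]
where subscripts denote degrees in $H^*(C)$, and let $u_0\neq 0$ be the coefficient of $t^2$ in $u|_C$. Comparing the coefficients of $t^3$ and then those of $t^2$ gives
\[
c_0=0\qquad\text{and}\qquad u_0c_2=y_1y_1'.
\]
This proves the claim if $H^1(C)=0$, so we may assume $C$ is a surface of positive genus.

Suppose first that $\gT$ fixes $C$ pointwise, so that $C$ is a component of $M^{\gT}$. Let $\gamma$ be a weight of the normal space to $C$ in $N$. Then $\gS\not\subseteq\gT_\gamma$ and $\gA\subseteq\gT_\gamma$, and the latter inclusion implies $C_\gamma\subseteq N$. Applying Lemma \ref{lem:surface} to the restriction of $\tilde y$ to $C_\gamma$, we obtain $y_1=0$ and hence $c_2=0$.

Otherwise, some circle $\gS'\subseteq\gT$ acts non-trivially on $C$. Its fixed-point set in $C$ is finite and has Euler characteristic $\chi(C)\leq 0$, so it is empty. The class $c_2$ is the restriction of a class in $H^2(N)$, and that class lifts to $H^2_{\gS'}(N)$ because $H^1(N)=0$. Formula \eqref{eq:AB} for the action of $\gS'$ on $C$ now gives $\int_C c_2=0$. Hence $c_2=0$, and Claim 2 follows.

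We conclude that $\tilde y\tilde y'=u\tilde c$ vanishes on every component of $N^{\gS}$ other than $G$. Part (2) of Lemma \ref{lem:odd} and Poincar\'e duality then imply $yy'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
As in the proof of Theorem \ref{thm:A}, it suffices to prove $H^{odd}(F)=0$ when $M$ is oriented and $F^f$ is a fixed-point component of $\gT=\gT^4$. We may assume $f\geq 2$. Fix a weight $\gamma$ at $F$, and set $G=F_\gamma$, so that $\dim G\geq f+2$.

If $\dim G\neq 6$, then $H^{odd}(G)=0$ by Lemma \ref{lem:0mod4} or Lemma \ref{lem:2mod4}, and we conclude by \eqref{eq:inherit}. If $f=4$, then Lemma \ref{lem:0mod4} applies to $F$ as before.

The remaining case is $\dim G=6$ and $f=2$. Choose a circle $\gS\subseteq\gT$ not contained in $\gT_\gamma$, so that $F$ is a component of $G^{\gS}$. Since $H^j(G)=0$ for all odd $j\neq 3$, the exact sequences
\[
H^{j-2}_{\gS}(G)\xrightarrow{\ t\ }H^j_{\gS}(G)\longrightarrow H^j(G)
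\]
show that $H^3_{\gS}(G)$ generates $H^{odd}_{\gS}(G)$ as a $\Q[t]$-module. By Lemma \ref{lem:surface}, the restriction $H^{odd}_{\gS}(G)\to H^{odd}_{\gS}(F)=H^1(F)[t]$ is therefore zero. By Theorem \ref{thm:loc}, it is surjective after inverting $t$. Hence $H^1(F)=0$.
\end{proof}

\end{document}
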